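\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Linearly dependent conjugates of a Pisot number]{Only finitely many Pisot numbers have $n$ linearly dependent conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R06, 11R09, 11R32}
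\keywords{Pisot numbers, additive relations, Weil height, permutation groups}

\begin{abstract}
We show that a Pisot number with $n$ distinct conjugates that are linearly dependent over $\Q$ has degree $O_\eps(n(\log n)^{6/5+\eps})$, whatever the coefficients of the relation. Hence there are only finitely many such Pisot numbers for each $n$. For coefficients $\pm1$ the bound improves to $O(n\log n)$, and we construct examples showing that this is best possible up to a factor $(\log\log n)^2$. We also prove that the Pisot roots of $x^3-x-1$ and $x^4-2x^3+x-1$ are the only Pisot numbers with at most four linearly dependent conjugates. This extends a theorem of Dubickas, Hare and Jankauskas from coefficients $\pm1$ to arbitrary rational coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real algebraic integer $\al>1$ is called a {\it Pisot number} if each of its other conjugates over $\Q$ has modulus less than $1$. The smallest one is Siegel's number $\theta=1.32471\dots$, the real root of $x^3-x-1$. A general reference is the book \cite{bert}. The multiplicative relations between the conjugates of a Pisot number were determined in \cite{mig}:

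\begin{lemma}[Mignotte]\label{mignotte}
Let $\al_1,\dots,\al_d$ be all the conjugates of a Pisot number. If $k_1,\dots,k_d$ are integers and $\al_1^{k_1}\cdots\al_d^{k_d}=1$, then all the $k_i$ are equal.
\end{lemma}

The additive analogue is false. Dubickas and Smyth \cite{DS} noticed that the roots of $x^4-2x^3+x-1$, one of which is the Pisot number
\[
\theta^*=\frac{1+\sqrt{3+2\sqrt5}}{2},
\]
satisfy $\al_1+\al_2=\al_3+\al_4$. The following result of \cite{DHJ} says that there are hardly any other examples of this kind.

\begin{lemma}[Dubickas, Hare and Jankauskas]\label{dhj}
Suppose that $n\in\{3,4\}$ distinct conjugates of a Pisot number $\al$ satisfy $\al_1\pm\al_2\pm\dots\pm\al_n=0$. Then, up to labelling, either $\al=\theta$ and the relation is $\al_1+\al_2+\al_3=0$, or $\al=\theta^*$ and the relation is $\al_1+\al_2=\al_3+\al_4$.
\end{lemma}

Its proof bounds the degree of $\al$ by $18$, using an inequality of Beukers and Zagier \cite{BZ}, and ends with a large computer search. Later work has dealt with Salem numbers \cite{DJ} and with four term relations for arbitrary algebraic numbers of small degree \cite{BDJ1,BDJ2}. For Pisot numbers we know of no finiteness result that allows more terms or arbitrary coefficients.

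Let $\al$ be a Pisot number of degree $d$ with conjugates $\al_1,\dots,\al_d$, listed in any order. We consider the general relation
\begin{equation}\label{rel}
k_1\al_1+\dots+k_d\al_d=k_0,\qquad k_0,k_1,\dots,k_d\in\Z.
\end{equation}
It is {\it non-trivial} if $k_1,\dots,k_d$ are not all equal. Its {\it number of terms} $n$ is the number of non-zero integers among $k_1,\dots,k_d$, and its {\it length} is $L=|k_1|+\dots+|k_d|$.

Our main theorem bounds $d$ by an almost linear function of $n$ alone. It does so by showing that every relation comes from the trace of $\al$ to a very small subfield.

\begin{theorem}\label{main}
For each $\eps>0$ there is a constant $c(\eps)$ with the following property. If the conjugates of a Pisot number $\al$ of degree $d$ satisfy a non-trivial relation \eqref{rel} with $n$ terms, then
\[
\al<2n-1\qquad\text{and}\qquad d\le c(\eps)\,n(\log n)^{6/5+\eps}.
\]
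Moreover, $\Q(\al)$ has a subfield $F$ with
\[
[F:\Q]\le c(\eps)(\log\al)^{6/5+\eps}
\]
such that, in every relation \eqref{rel}, one has $k_i=k_j$ whenever the embeddings $\al\mapsto\al_i$ and $\al\mapsto\al_j$ agree on $F$.
\end{theorem}

\begin{corollary}\label{finite}
For each $n$, only finitely many Pisot numbers have $n$ distinct conjugates that are linearly dependent over $\Q$. Also, among all Pisot numbers $\al$ for which no field lies strictly between $\Q$ and $\Q(\al)$, only finitely many admit a non-trivial relation \eqref{rel}.
\end{corollary}

When the coefficients are small, we have a stronger and explicit estimate.

\begin{theorem}\label{length}
If the conjugates of a Pisot number $\al$ of degree $d$ satisfy a non-trivial relation \eqref{rel} with $n$ terms and of length $L$, then
\[
d<n+2L\log_2\al<n+2L\log_2(2n-1).
\]
\end{theorem}

One might guess from Lemma~\ref{dhj} that a relation must involve a fixed positive proportion of the conjugates. This is not so.

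\begin{theorem}\label{examples}
There is an absolute constant $c$ such that, for all integers $m\ge2$ and $n\ge\exp(cm(\log m)^2)$, some Pisot number of degree $mn$ has its conjugates split into $m$ sets of size $n$, each with sum zero.
\end{theorem}

Taking $m$ to be a small multiple of $\log n/(\log\log n)^2$, we find that the power of the logarithm in Theorem~\ref{length} is the right one:

\begin{corollary}\label{sharp}
Let $D(n)$ be the largest degree of a Pisot number with $2n$ distinct conjugates satisfying
\[
\al_1+\dots+\al_n=\al_{n+1}+\dots+\al_{2n}.
\]
Then, for all sufficiently large $n$,
\[
\frac{n\log n}{(\log\log n)^2}\ll D(n)\ll n\log n.
\]
The same holds for the equation $\al_1+\dots+\al_n=0$.
\end{corollary}

In particular, the exponent $6/5$ in Theorem~\ref{main} cannot be replaced by a number less than $1$. We have not been able to decide whether it can be replaced by $1$, nor to close the gap of $(\log\log n)^2$ in Corollary~\ref{sharp}.

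Lastly, we remove the restriction on the coefficients in Lemma~\ref{dhj}.

\begin{theorem}\label{four}
Suppose that $n\le4$ distinct conjugates of a Pisot number $\al$ satisfy $k_1\al_1+\dots+k_n\al_n=0$ with non-zero rational $k_i$. Then $\al\in\{\theta,\theta^*\}$, and the relation is a multiple of the one given in Lemma~\ref{dhj}.
\end{theorem}

Section~\ref{aux} collects the lemmas that we need. In Section~\ref{plength} we prove Theorem~\ref{length}. As in \cite{BZ,DHJ}, we compare \eqref{rel} with the same linear form in the numbers $\al_i^{-1}$. The new point is that, for a Pisot number, a relation omitting some conjugate can never hold for the reciprocals as well. In Section~\ref{pfour} we reduce Theorem~\ref{four} to Lemma~\ref{dhj} by hand; this is the only place where the computation of \cite{DHJ} is used. Theorem~\ref{examples} is proved in Section~\ref{pexamples}, by carrying over to real abelian fields the interlacing sums with which McKee and Smyth \cite{MS} obtained Pisot and Salem numbers of every trace.

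The proof of Theorem~\ref{main} has an arithmetic part, given in Section~\ref{pmain}, and a group theoretic part, given in Section~\ref{groups}. The first applies a height bound for multiplicatively independent numbers to the conjugates of one number, an idea of Amoroso and David \cite{AD} that was also used by Amoroso and Masser \cite{AM}. The second depends on the classification of finite simple groups.

\section{Auxiliary lemmas}\label{aux}

Throughout, $G$ is the Galois group of $\Q(\al_1,\dots,\al_d)$ over $\Q$, and $h$ is the absolute logarithmic Weil height. Thus $h(\al)=(\log\al)/d$ for a Pisot number $\al$ of degree $d$. The following explicit form of the theorem of \cite{AD} is Corollary 1.6 of \cite{AV}.

\begin{lemma}[Amoroso and Viada]\label{av}
If $\be_1,\dots,\be_s$ are multiplicatively independent elements of a number field of degree $D$, then
\[
h(\be_1)\cdots h(\be_s)\ge D^{-1}\bigl(1050s^5\log(3D)\bigr)^{-s^2(s+1)^2}.
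\]
\end{lemma}

For Theorem~\ref{four} we need a result of \cite{kurb}, and the beginning of the list of small Pisot numbers in \cite{DP} (see also \cite[Chapter 7]{bert}).

\begin{lemma}[Kurbatov]\label{kurbatov}
If $d$ is prime, then every relation \eqref{rel} with $k_0=0$ is trivial.
\end{lemma}

\begin{lemma}[Dufresnoy and Pisot]\label{dp}
There are exactly four Pisot numbers below $3/2$. Their minimal polynomials are $x^3-x-1$, $x^4-x^3-1$, $x^5-x^4-x^3+x^2-1$ and $x^3-x^2-1$.
\end{lemma}

The size of $\al$ is bounded as in \cite{DHJ}.

\begin{lemma}\label{size}
Suppose that \eqref{rel} holds with $K=\max_{1\le i\le d}|k_i|>0$.
\begin{itemize}
\item[$(i)$] If $k_0=0$, then $\al<L/K-1\le n-1$. In particular, $n\ge3$.
\item[$(ii)$] If the relation is non-trivial, then $\al<2n-1$. In particular, $n\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply an element of $G$ taking a conjugate with coefficient $\pm K$ to $\al$. This gives $K\al\le|k_0|+L-K$, with strict inequality if $n\ge2$. Since $k_0=0$ excludes $n=1$, we get $(i)$.

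If $n<d$, we may instead take a conjugate with coefficient $0$ to $\al$, and find $|k_0|<L$. Hence $K\al<2L-K\le(2n-1)K$. If $n=d$, we first subtract $k_d$ times the relation $\sum\al_i=\Tr\al$. This leaves a non-trivial relation with fewer terms.
\end{proof}

The next lemma writes a large integer as the sum of a set of roots of unity that is a union of very few groups. Let $U_a$ be the group of $a$th roots of unity.

\begin{lemma}\label{roots}
Let $Q$ be a product of $4s$ distinct primes, and let $v$ be an integer with $1\le v<2^s$. There is a set $A(v)$ of at most $4s$ divisors $a>1$ of $Q$ such that the elements of $\Omega(v)=\bigcup_{a\in A(v)}U_a$ have sum $-v$.
\end{lemma}

\begin{proof}
The elements of $U_a$ have sum $0$ for $a>1$. So for $v=1$ we can take $U_q\cup U_{q'}$, where $q\ne q'$ are primes dividing $Q$. By induction on $s$, it is enough to pass from $v$ to $2v$ and to $2v+1$, using four new primes $q_1,\dots,q_4$ and at most four more groups.

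The set $W=U_{q_1}\cup U_{q_2}\cup U_{q_3}$ has sum $-2$. In the direct product of $U_Q$ and $U_{q_1q_2q_3}$ consider
\[
\Omega'=\bigl(\Omega(v)\cdot U_{q_1q_2q_3}\bigr)\cup\bigl(U_Q\cdot W\bigr).
\]
It is a union of $|A(v)|+3$ groups. Each of the two sets in brackets has sum $0$, and their intersection $\Omega(v)\cdot W$ has sum $2v$. Hence $\Omega'$ has sum $-2v$, and $\Omega'\cup U_{q_4}$ has sum $-2v-1$.
\end{proof}

The last two lemmas concern finite groups. The number $5$ in the first of them is the source of the exponent $6/5$.

\begin{lemma}\label{small}
Let $\Gamma$ be a transitive permutation group of degree $l\le5$. Every non-zero $\Gamma$-invariant subspace $V$ of $\Q^l$ contains a non-zero vector with entries in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Either $\Gamma$ contains an $l$-cycle, or $l=4$ and $\Gamma$ contains the transitive Klein four-group. In the second case $\Q^4$ is the sum of four non-isomorphic one-dimensional representations of the four-group, each spanned by a vector with entries $\pm1$, and $V$ contains one of them. In the first case $V$ is a non-zero ideal of $\Q[x]/(x^l-1)$. So it contains $(x^l-1)/\Phi(x)$ for some monic irreducible factor $\Phi$ of $x^l-1$. For $l\le5$ all these quotients have coefficients in $\{-1,0,1\}$.
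\end{proof}

\begin{lemma}\label{simple}
There is an absolute constant $C\ge2$ with the following property. If $T$ is a non-abelian simple subgroup of $S_m$ and $|T|>C$, then $T$ has an element of prime order at least $7$ with at most $m^C$ images under $\Aut T$.
\end{lemma}

\begin{proof}
We use the classification; see \cite{Gor,KL} for the standard facts quoted. Finitely many groups $T$ may be ignored. If $T\cong A_r$ with $r\ge7$, then $r\le m$ and $\Aut T=S_r$, so a $7$-cycle has at most $m^7$ images.

Let $T$ be of Lie type, with untwisted rank $\ell$ and field parameter $q$. By the bounds of Landazuri and Seitz \cite{LS}, every non-trivial complex representation of $T$ has degree at least $q^{c\ell}$, where $c>0$ is absolute. Thus $m\ge q^{c\ell}$, and it suffices to find a suitable element with $q^{O(\ell)}$ images.

If $\ell\le12$, then $|T|\le q^{O(1)}$, so any element of prime order at least $7$ will do. Such an element exists unless $T$ is $A_5$, $A_6$ or $\mathrm{PSp}_4(3)$.

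If $\ell\ge13$, then $T=\widetilde T/Z(\widetilde T)$, where $\widetilde T$ is a group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ in dimension $r\le2\ell+1$ over a field with at most $q^2$ elements. In the linear case let $g$ permute seven basis vectors cyclically and fix the others. In the other cases let $g$ permute seven mutually orthogonal hyperbolic pairs cyclically and fix their orthogonal complement. Then $g$ has determinant $1$ and odd order, so $g\in\widetilde T$, and its image in $T$ has order $7$. The rank of $g-1$ is at most $12$, and there are at most $q^{48r}$ matrices of size $r$ and rank at most $12$. So the conjugacy class of $g$ has size $q^{O(\ell)}$. As $|\Out T|=O(\ell\log q)$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{length}}\label{plength}

The second inequality follows from Lemma~\ref{size}. The first is obvious if $n=d$, so let $n<d$. Label the conjugates so that $k_1,\dots,k_n$ are the non-zero coefficients and $|k_1|$ is the largest of their moduli. Put
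\[
z=k_1\al_1^{-1}+\dots+k_n\al_n^{-1}-k_0.
\]
For $\sigma\in G$, subtracting the complex conjugate of $\sum k_i\sigma(\al_i)=k_0$ gives
\begin{equation}\label{zsigma}
\sigma(z)=\sum_{i=1}^nk_i\Bigl(\sigma(\al_i)^{-1}-\overline{\sigma(\al_i)}\Bigr).
\end{equation}
The $i$th bracket has modulus $2\sinh t_i$, where $t_i=\bigl|\log|\sigma(\al_i)|\bigr|$. We shall use the inequality $\sinh x+\sinh y\le\sinh(x+y)$ for $x,y\ge0$. Also, since the norm of $\al$ is a non-zero integer,
\begin{equation}\label{norm}
\sum_{\al_i\ne\al}\log(1/|\al_i|)\le\log\al.
\end{equation}

We first show that $z\ne0$. Choose $\sigma$ with $\sigma(\al_1)=\al$. By \eqref{norm} and $n<d$, we have $t_2+\dots+t_n<\log\al=t_1$. Therefore
\[
|\sigma(z)|\ge2|k_1|\bigl(\sinh t_1-\sinh(t_2+\dots+t_n)\bigr)>0.
\]

It follows that $y=z\prod_{i=1}^n\al_i^{|k_i|}$ is a non-zero algebraic integer, so the mean of $\log|\sigma(y)|$ over $G$ is non-negative. Write $\log^+x=\max\{0,\log x\}$ and
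\[
A(\sigma)=\sum_{i=1}^n|k_i|\log^+|\sigma(\al_i)|,\qquad
B(\sigma)=\sum_{i=1}^n|k_i|\log^+\frac1{|\sigma(\al_i)|}.
\]
The mean of $A$ over $G$ is $L(\log\al)/d$. By \eqref{norm}, the mean of $B$ is at most the same number. From \eqref{zsigma} we obtain
\[
|\sigma(y)|\le e^{A-B}\cdot2\sinh(A+B)=e^{2A}-e^{-2B}.
\]

Let $G_0$ be the set of $\sigma$ with $A(\sigma)=0$. Its proportion in $G$ is $\rho=1-n/d$. Put $u=2L(\log\al)/(d-n)$. Then the mean of $2A$ over $G$ is $\rho u$, and the mean of $2B$ over $G_0$ is at most $u$. Outside $G_0$ we use the bound $\log|\sigma(y)|<2A$. On $G_0$ we apply Jensen's inequality to the concave increasing function $\log(1-e^{-x})$. The result is
\[
0<\rho u+\rho\log(1-e^{-u})=\rho\log(e^u-1).
\]
Hence $u>\log2$, that is, $d-n<2L\log_2\al$. \qed

\section{Proof of Theorem~\ref{four}}\label{pfour}

By Lemma~\ref{size} $(i)$, we have $n\in\{3,4\}$. Write the relation as
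\[
a_1x_1+\dots+a_nx_n=0,\qquad x_i=\pm\al_i,
\]
where $a_1\ge\dots\ge a_n$ are positive integers with no common factor. In view of Lemma~\ref{dhj}, we only have to prove that $a_1=1$. Lemma~\ref{size} $(i)$ gives
\begin{equation}\label{S}
\al<S:=(a_2+\dots+a_n)/a_1\le n-1.
\end{equation}

The mean of $|\sigma(x_i)|$ over $G$ is less than $w:=1+(\al-1)/d$. For a non-zero algebraic integer the corresponding mean is at least $1$. Consequently, if $e_i\in\Q$ and $\sum e_ix_i$ is a non-zero algebraic integer, then
\begin{equation}\label{mean}
|e_1|+\dots+|e_n|>1/w.
\end{equation}

Assume that either $n=3$, or $n=4$ and $d\ge6$. Then $w<4/3$ by \eqref{S}. We claim that {\it no prime divides $n-2$ of the coefficients $a_i$}. Suppose that a prime $p$ does. Then the two remaining numbers $x_i$ can be named $x,x'$ so that $(x+bx')/p$ is an algebraic integer for some $b\in\Z$. Note that $x,x'$ are linearly independent over $\Q$, by Lemma~\ref{size} $(i)$. If $p\mid b$, then $x/p$ is an algebraic integer, contrary to \eqref{mean}. So $p\nmid b$.

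Let $\|\cdot\|$ be the distance to the nearest integer. We have
\begin{equation}\label{average}
\frac1{a-1}\sum_{j=1}^{a-1}\Bigl\|\frac{jb}a\Bigr\|=\frac{\lfloor a^2/4\rfloor}{a(a-1)}\qquad(a\ge2,\ \gcd(a,b)=1).
\end{equation}
If $p$ is odd, this gives a $j$ with $0<j<p$ and $\|j/p\|+\|jb/p\|\le(p+1)/(2p)\le2/3$. Subtracting integer multiples of $x$ and $x'$ from $j(x+bx')/p$, we contradict \eqref{mean}.

If $p=2$, then $(x+x')/2$ and $(x-x')/2$ are non-zero algebraic integers, and so is $\ga=(x^2-x'^2)/4$. Now $|\sigma(\ga)|<(\al^2+1)/4$ for a proportion $2/d$ of the elements of $G$, and $|\sigma(\ga)|<1/2$ for the rest. So the geometric mean of $|\sigma(\ga)|$ is less than
\[
\frac12\Bigl(\frac{\al^2+1}2\Bigr)^{2/d}<\frac12\max\bigl\{(5/2)^{2/3},\,5^{1/3}\bigr\}<1.
\]
This contradiction proves the claim.

For $n=3$ the claim says that $a_1=1$, as required. In particular, relations with three terms occur only when $d=3$.

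From now on let $n=4$. The case $d=5$ is excluded by Lemma~\ref{kurbatov}. If $d=4$, the space of $k\in\Q^4$ with $\sum k_i\al_i=0$ is one-dimensional, since otherwise it would contain a relation with at most three terms. It is $G$-invariant, so $a_1=1$ by Lemma~\ref{small}.

It remains to exclude the case $d\ge6$, $a:=a_1\ge2$. By the claim, the $a_i$ are pairwise coprime. If $a\le4$, this forces $S\le3/2$, contrary to \eqref{S} and Lemma~\ref{dp}. So $a\ge5$. Since $x_2,x_3,x_4$ are linearly independent, we may apply \eqref{mean} to
\[
x_1+x_2+x_3+x_4=\sum_{i=2}^4(1-a_i/a)x_i.
\]
As $w<(S+5)/6$, we get $(3-S)(S+5)>6$. Hence $S<\sqrt{10}-1<11/5$ and $w<6/5$.

Next, for $0<j<a$, subtract integer multiples of $x_2,x_3,x_4$ from the algebraic integer $-jx_1=\sum_{i=2}^4(ja_i/a)x_i$. By \eqref{mean},
\begin{equation}\label{Ej}
E_j:=\sum_{i=2}^4\|ja_i/a\|>1/w>5/6.
\end{equation}
On the other hand, $aE_j$ is an integer, and \eqref{average} gives a $j$ with $aE_j\le3\lfloor a^2/4\rfloor/(a-1)$. For $a\ge10$ this yields $E_j\le3a/(4a-4)\le5/6$. For $a=5,6,7,8,9$ it yields the upper bounds
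\[
4/5,\quad 5/6,\quad 6/7,\quad 3/4,\quad 7/9,
\]
respectively. Thus $a=7$. But three pairwise coprime positive integers below $7$ have sum at most $12$. So $S\le12/7$, and $1/w>42/47>6/7$, which again contradicts \eqref{Ej}. \qed

\section{Proof of Theorem~\ref{examples}}\label{pexamples}

We shall build a polynomial of degree $n$ over a totally real field of degree $m$, with roots of sum zero, whose norm to $\Q$ has just one root outside the open unit disc.

By Linnik's theorem \cite{Lin}, there is a prime $p\equiv1\pmod{2m}$ with $p\le m^{O(1)}$. Let $\zeta=e^{2\pi i/p}$, and let $F$ be the subfield of $\Q(\zeta)$ of degree $m$. It is totally real and has discriminant $p^{m-1}$. The letter $\tau$ denotes an embedding of $F$ in $\R$, extended to an automorphism of $\overline\Q$. Put $s=\lceil c_1m\log m\rceil$ and $M=4sp+4$, where the absolute constant $c_1$ is so large that
\begin{equation}\label{choice}
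4(pM)^{2m-2}\le2^s.
\end{equation}

Minkowski's theorem on linear forms gives a non-zero integer $\xi$ of $F$ with $|\xi|\le(pM)^{(m-1)/2}$ and $|\xi^\tau|<M^{-1/2}$ for all $\tau\ne\mathrm{id}$. Set $\la=\xi^2$ and $\mu=\la-\la^2$. As the norm of $\la$ is at least $1$, we have
\begin{equation}\label{lambda}
M<\la\le(pM)^{m-1},\qquad 0<\mu^\tau<\la^\tau<1/M\quad(\tau\ne\mathrm{id}).
\end{equation}

Write $\mu=\sum_{j=0}^{p-1}b_j\zeta^j$ with $b_j\in\Z$ and $b_0=0$. Taking traces from $\Q(\zeta)$ to $\Q$, we find $pb_j=\Tr(\mu\zeta^{-j})-\Tr\mu$, so that $|b_j|<2|\mu|$. By \eqref{choice} and \eqref{lambda}, the integers $v_j=\lceil2|\mu|\rceil-b_j$ satisfy
\[
1\le v_j<4\la^2\le2^s,\qquad \mu=-\sum_{j=0}^{p-1}v_j\zeta^j.
\]
The $b_j$ are uniquely determined by $\mu$. Hence $v_j=v_{j'}$ whenever $\zeta^j$ and $\zeta^{j'}$ are conjugate over $F$.

Apply Lemma~\ref{roots} with $Q$ equal to the product of the first $4s$ primes other than $p$, fixing one set $A(v)$ for each $v$. Define
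\[
\Omega=\bigcup_{j=0}^{p-1}\zeta^j\Omega(v_j),\qquad \Phi(z)=\prod_{\om\in\Omega}(z-\om).
\]
The union is disjoint, so the elements of $\Omega$ have sum $\mu$. The set $\Omega$ contains $1$ and is stable under conjugation over $F$, so $\Phi\in\mathcal O_F[z]$. Its degree $e$ satisfies
\[
e\le pQ\le\exp(O(s\log s))=\exp\bigl(O(m(\log m)^2)\bigr).
\]
For a suitable $c$ we therefore have $n\ge e+2$. Now put
\[
H(z)=1+\frac\mu{z-1}+\la\sum_{j=0}^{p-1}\sum_{a\in A(v_j)}\frac1{(\zeta^{-j}z)^a-1},\qquad P(z)=\Phi(z)H(z).
\]
The double sum has $r\le M-4$ terms, and $H\in F(z)$. All the denominators divide $\Phi$, so $P\in\mathcal O_F[z]$ is monic of degree $e$. Since every $a$ is at least $2$, we have $H(z)=1+\mu/z+O(z^{-2})$ at infinity, while $\Phi(z)=z^e-\mu z^{e-1}+\cdots$. Thus the coefficient of $z^{e-1}$ in $P$ vanishes. Consequently,
\[
f(z)=z^{n-e}P(z)+\la\Phi(z)\in\mathcal O_F[z]
\]
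is monic of degree $n$, its roots have sum zero, and $f(0)\ne0$.

We now locate the roots of each $f^\tau$. By the identity
\[
\frac1{(z/\om_0)^a-1}=\frac1a\sum_{\om\in\om_0U_a}\frac\om{z-\om},
\]
we can write
\[
H^\tau(z)=1+\sum_{\om\in\tau(\Omega)}\frac{w_\om\,\om}{z-\om},\qquad w_\om\in\R,\quad \sum_\om w_\om=\mu^\tau+r\la^\tau.
\]
For $\tau\ne\mathrm{id}$ all the $w_\om$ are positive. For $\tau=\mathrm{id}$ all are positive except $w_1$, since $w_1\le\mu+r\la=\la(1+r-\la)<0$.

On the unit circle, away from the poles, $\om/(z-\om)$ has real part $-1/2$. So $H^\tau$ has there the constant real part $\kappa=1-(\mu^\tau+r\la^\tau)/2$. By \eqref{lambda}, we have $\kappa>1/2>\la^\tau$ for $\tau\ne\mathrm{id}$, and $\kappa=1+\la(\la-1-r)/2>\la$ for $\tau=\mathrm{id}$. At a pole $\om$ we have $P^\tau(\om)=w_\om\,\om\,(\Phi^\tau)'(\om)\ne0$. These facts show that
\begin{equation}\label{rouche}
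|P^\tau(z)|>\la^\tau|\Phi^\tau(z)|\qquad\text{for }|z|=1,
\end{equation}
and that none of the polynomials $P^\tau+t\Phi^\tau$, $t\ge0$, vanishes on the unit circle.

All these polynomials have degree $e$, so the number of their roots in $|z|>1$ does not depend on $t$. As $t\to\infty$, their roots are
\[
\om\bigl(1-w_\om/t+O(t^{-2})\bigr),\qquad\om\in\tau(\Omega).
\]
Hence the number of roots of $P^\tau$ in $|z|>1$ is the number of negative $w_\om$. By \eqref{rouche} and Rouch\'e's theorem, all the roots of $f^\tau$ lie in $|z|<1$ if $\tau\ne\mathrm{id}$, whereas $f$ has $n-1$ roots in $|z|<1$ and one root $\al_0$ in $|z|>1$.

The polynomial $\prod_\tau f^\tau\in\Z[z]$ is monic of degree $mn$ and has a non-zero constant term. Each of its monic irreducible factors must have a root outside the open unit disc, so it is irreducible. The root $\al_0$ is real, and so one of $\pm\al_0$ is a Pisot number of degree $mn$. The roots of the $m$ polynomials $f^\tau(\pm z)$ give the required partition of its conjugates. \qed

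\section{Beginning of the proof of Theorem~\ref{main}}\label{pmain}

The bound on $\al$ is Lemma~\ref{size} $(ii)$. Let
\[
R=\{k\in\Q^d:\ k_1\al_1+\dots+k_d\al_d\in\Q\}.
\]
This is a $G$-invariant subspace of $\Q^d$. Call $\al_i$ and $\al_j$ equivalent if $k_i=k_j$ for all $k\in R$. The classes $\Delta_1,\dots,\Delta_m$, where $\al\in\Delta_1$, form a system of blocks for $G$, each of size $b=d/m$. We have $m\ge2$, since there is a non-trivial relation.

Let $F\subseteq\Q(\al)$ be the fixed field of the stabilizer of $\Delta_1$. Then $[F:\Q]=m$, and two conjugates are equivalent exactly when the corresponding embeddings agree on $F$. Every non-trivial relation has $n\ge b$ terms, so that $d\le nm$. As $\al<2n-1$ and $n\ge2$, the whole theorem will follow from
\begin{equation}\label{goal}
m\ll_\eps(\log\al)^{6/5+\eps}.
\end{equation}

From now on we regard $R$ as a subspace of $\Q^m$. By construction it {\it separates points}: for any $i\ne j$ there is a $k\in R$ with $k_i\ne k_j$. We shall apply to it the following statement, proved in Section~\ref{groups}.

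\begin{proposition}\label{prop}
For each $\delta>1/6$ there are integers $s_0$ and $m_0$ with the following property. Let $\Gamma$ be a transitive permutation group on $m\ge m_0$ points. Suppose that, for each $s\le s_0$, every ordered $s$-tuple of distinct points has at least $m^{\delta s}$ images under $\Gamma$. Then every $\Gamma$-invariant subspace $R$ of $\Q^m$ that separates points contains a non-zero vector with entries in $\{-1,0,1\}$, at most ten of which are non-zero.
\end{proposition}

Define $\delta'>1/6$ by $1/(1-\delta')=6/5+\eps$, and fix $\delta\in(1/6,\delta')$. Since $\log\al\ge\log\theta>0$, in proving \eqref{goal} we may assume that $m$ is large in terms of $\eps$ and that
\begin{equation}\label{assume}
\log\al<m^{1-\delta'}.
\end{equation}

Let $\be_j$ be the product of the elements of $\Delta_j$. The group $G$ permutes the $\be_j$ as it permutes the blocks. We have $|\be_j|<1$ for $j\ge2$, and $\be_1\cdots\be_m$ is a non-zero integer. Hence $1<|\be_1|\le\al$. In particular, $\be_1$ differs from all the other $\be_j$, so by transitivity the $\be_j$ are distinct. As $\be_1\in F$ is real, $|\be_1|$ is a Pisot number of degree $m$. By Lemma~\ref{mignotte}, any $s<m$ of the $\be_j$ are multiplicatively independent, and by \eqref{assume},
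\[
h(\be_j)\le(\log\al)/m<m^{-\delta'}.
\]

The number $D$ of images of an ordered $s$-tuple of distinct blocks is the degree of the field generated by the corresponding $\be_j$. Clearly $D\le m^s$. Lemma~\ref{av} now gives
\[
D\ge m^{\delta's}\bigl(1050s^5\log(3m^s)\bigr)^{-s^2(s+1)^2}\ge m^{\delta s}
\]
for all $s\le s_0$, provided that $m$ is large enough.

Thus Proposition~\ref{prop} applies to the action of $G$ on the blocks. It produces a relation \eqref{rel} with $0<n=L\le10b$, which is non-trivial because $m>10$. By Theorem~\ref{length},
\[
bm=d<10b+20b\log_2\al.
\]
So $m<10+20\log_2\al$, which implies \eqref{goal}.

\section{Permutation groups and the end of the proof of Theorem~\ref{main}}\label{groups}

It remains to prove Proposition~\ref{prop}. We refer to \cite{DM} for the elementary facts on permutation groups used below. Fix $\ga\in(1/6,\delta)$. With $C$ as in Lemma~\ref{simple}, put
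\[
j=\Bigl\lfloor\frac{C+1}{6\ga-1}\Bigr\rfloor+1,\qquad s_0=\max\{169,6j\}.
\]
We assume throughout that $m$ is sufficiently large in terms of $\delta$.

Among the block systems of $\Gamma$ with blocks of size at most $5$, choose one with the largest blocks; these may be single points. Call them {\it cells}, and let $\overline\Gamma$ be the group induced on the set of cells. Choosing one point in each cell, we see that for $s\le s_0$ an ordered $s$-tuple of distinct cells has at least
\begin{equation}\label{tuples}
m^{\delta s}/5^s\ge m^{\ga s}
\end{equation}
images.

\smallskip
\noindent{\it Step 1. If $X\ne Y$ are cells, then the orbit of $Y$ under the stabilizer of $X$ has length}
\begin{equation}\label{suborbit}
v\ge v_0:=m^{(6\delta-1)/5}/14.
\end{equation}
Join two points if they lie in the same cell, or if one lies in $\sigma X$ and the other in $\sigma Y$ for some $\sigma\in\Gamma$. This graph is $\Gamma$-invariant and has valency at most $4+10v\le14v$. Its components are blocks larger than the cells, so each has at least six points. Choose six distinct points, each after the first being joined to an earlier one. This $6$-tuple has at most $m(14v)^5$ images. Therefore $m^{6\delta}\le m(14v)^5$, which is \eqref{suborbit}.

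It follows that every orbit of a non-trivial normal subgroup of $\overline\Gamma$, being a block with more than one cell, has more than $v_0$ cells. Note that $v_0\to\infty$ as $m\to\infty$.

\smallskip
\noindent{\it Step 2. If $g\in\overline\Gamma$ has at most $m^{C+1}$ conjugates in $\overline\Gamma$, then fewer than $11j$ cells lie in cycles of $g$ of length at least $6$.}

A cycle of length $l\ge6$ contains $\lfloor l/6\rfloor\ge l/11$ disjoint strings of the form $X,gX,\dots,g^5X$. If the assertion failed, we could form a $6j$-tuple of distinct cells from $j$ such strings. Its image under $\sigma$ is determined by $\sigma g\sigma^{-1}$ and the images of the $j$ initial cells. So \eqref{tuples} would give $m^{6\ga j}\le m^{C+1+j}$, contrary to the choice of $j$.

\smallskip
\noindent{\it Step 3. Some non-identity element of $\overline\Gamma$ moves fewer than $11j$ cells.}

Let $N$ be a minimal normal subgroup of $\overline\Gamma$, and let $O$ be one of its orbits. By Step 1, $|O|>v_0$.

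Suppose first that $N$ is abelian, and fix $X\in O$. As $|O|>13^3$, we can choose $g_1,\dots,g_{13}\in N$ and then $h_1,\dots,h_{13}\in N$, one at a time, so that the $169$ cells $g_ah_bX$ are distinct. Let $\sigma\in\overline\Gamma$ fix $X$ and all the cells $g_aX$ and $h_bX$. The elements $\sigma g_a\sigma^{-1}$ and $g_a$ of the abelian group $N$ agree at $X$, and hence on all of $O$. So $\sigma$ fixes each $g_ah_bX$. The tuple of these $169$ cells thus has at most $m^{27}$ images. This contradicts \eqref{tuples}, because $169\ga>27$.

Hence $N=T_1\times\dots\times T_r$, where the $T_i$ are isomorphic non-abelian simple groups, permuted by $\overline\Gamma$ under conjugation. If a prime $p$ divides $|T_1|$, then $p^r$ divides $m!$, so $r<m$.

Suppose that $|T_1|\le C$. As $|O|>C$, at least two factors, say $T_1$ and $T_2$, act non-trivially on $O$. Being normal in $N$, neither has a fixed cell in $O$. Let $p_1\ne p_2$ be primes dividing $|T_1|$. For $i=1,2$, the group $T_i$ is generated by its elements of order $p_i$, so every cell of $O$ is moved by one of them. We can therefore find $g_i\in T_i$ of order $p_i$ such that at least $|O|/C^2$ cells are moved by both $g_1$ and $g_2$. These cells lie in cycles of $g_1g_2$ of length $p_1p_2\ge6$. But $g_1g_2$ has at most $(rC)^2\le m^3$ conjugates, which contradicts Step 2.

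So $|T_1|>C$. Lemma~\ref{simple} gives an element $g\in T_1$ of prime order at least $7$ with at most $rm^C\le m^{C+1}$ conjugates in $\overline\Gamma$. By Step 2, it moves fewer than $11j$ cells.

\smallskip
\noindent{\it Step 4. The cells split into classes, each with more than $v_0$ members, such that $\overline\Gamma$ contains the alternating group on each class.}

We use the classical commutator argument of Bochert. Let $g$ be given by Step 3, let $X$ be a cell moved by $g$, and let $S$ be the set of the other cells moved by $g$. By \eqref{suborbit}, the mean of $|S\cap\sigma S|$ over the stabilizer of $X$ is at most $|S|^2/v_0<1$. So, for some $\sigma$, the cell $X$ is the only one moved by both $g$ and $\sigma g\sigma^{-1}$. The commutator of these two elements is a $3$-cycle.

The $3$-cycles of $\overline\Gamma$ therefore generate a non-trivial normal subgroup. Like any group generated by $3$-cycles, it is the direct product of the alternating groups on its orbits. By Step 1, these orbits can serve as the classes.

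\smallskip
\noindent{\it Step 5. Construction of the short vector.}

Given seven cells in one class, take an element of $\Gamma$ that permutes them cyclically and fixes every other cell, and raise it to the power $120$. Cells have at most five points and $120\equiv1\pmod7$. So the resulting element still permutes the seven cells cyclically, and it fixes every {\it point} outside them. Call such an element a {\it shift} of the seven cells.

Let $g$ be any shift. Since $R$ separates points, there is a $k\in R$ with $w=k-gk\ne0$. The vector $w\in R$ is supported on seven cells. Let $X$ be a cell on which $w$ is not identically zero. The stabilizer $\Gamma_X$ of $X$ is transitive on $X$, and the restrictions to $X$ of the vectors $\sigma w$, $\sigma\in\Gamma_X$, span a non-zero $\Gamma_X$-invariant subspace of $\Q^X$. By Lemma~\ref{small}, this subspace contains a non-zero vector $u$ with entries in $\{-1,0,1\}$.

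The vector $u$ is the restriction to $X$ of a linear combination $w'\in R$ of at most five of the vectors $\sigma w$. Thus $w'$ is supported on at most $35$ cells. Choose six cells in the class of $X$ on which $w'$ vanishes, and let $g'$ be a shift of these six cells and $X$. Extending $u$ by zero outside $X$, we obtain
\[
u-g'u=w'-g'w'\in R.
\]
The vectors $u$ and $g'u$ are supported on different cells. So $u-g'u$ is non-zero, has entries in $\{-1,0,1\}$, and has at most ten non-zero entries. This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{finite}]
There are only finitely many Pisot numbers of bounded size and degree. If $n$ distinct conjugates of $\al$ are linearly dependent, then $\al<n-1$ by Lemma~\ref{size} $(i)$. Either $d=n$, or the relation is non-trivial and $d$ is bounded in terms of $n$ by Theorem~\ref{main}. This gives the first assertion.

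For the second, a non-trivial relation forces $F\ne\Q$, so $F=\Q(\al)$. As $\al<2d$, Theorem~\ref{main} with $\eps=4/5$ gives $d\ll(\log 2d)^2$. Hence both $d$ and $\al$ are bounded by absolute constants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
{\sc F.~Amoroso and S.~David,} \emph{Le probl\`eme de Lehmer en dimension sup\'erieure,} J. Reine Angew. Math. {\bf 513} (1999), 145--179.

\bibitem{AM}
{\sc F.~Amoroso and D.~Masser,} \emph{Lower bounds for the height in Galois extensions,} Bull. London Math. Soc. {\bf 48} (2016), 1008--1012.

\bibitem{AV}
{\sc F.~Amoroso and E.~Viada,} \emph{Small points on rational subvarieties of tori,} Comment. Math. Helv. {\bf 87} (2012), 355--383.

\bibitem{BDJ1}
{\sc \v Z.~Baron\.enas, P.~Drungilas and J.~Jankauskas,} \emph{Linear relations of four conjugates of an algebraic number,} Canad. Math. Bull. (2025), arXiv:2507.13831.

\bibitem{BDJ2}
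{\sc \v Z.~Baron\.enas, P.~Drungilas and J.~Jankauskas,} \emph{Linear relations of four conjugates of an algebraic number of degree eight,} preprint, 2026, arXiv:2606.10672.

\bibitem{bert}
{\sc M.J.~Bertin, A.~Decomps-Guilloux, M.~Grandet-Hugot, M.~Pathiaux-Delefosse and J.P.~Schreiber,} \emph{Pisot and Salem numbers,} Birkh\"auser, Basel, 1992.

\bibitem{BZ}
{\sc F.~Beukers and D.~Zagier,} \emph{Lower bounds of heights of points on hypersurfaces,} Acta Arith. {\bf 79} (1997), 103--111.

\bibitem{DM}
{\sc J.D.~Dixon and B.~Mortimer,} \emph{Permutation groups,} Springer, New York, 1996.

\bibitem{DHJ}
{\sc A.~Dubickas, K.G.~Hare and J.~Jankauskas,} \emph{There are no two non-real conjugates of a Pisot number with the same imaginary part,} Math. Comp. {\bf 86} (2017), 935--950, arXiv:1410.1600.

\bibitem{DJ}
{\sc A.~Dubickas and J.~Jankauskas,} \emph{Linear relations with conjugates of a Salem number,} J. Th\'eor. Nombres Bordeaux {\bf 32} (2020), 179--191.

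\bibitem{DS}
{\sc A.~Dubickas and C.J.~Smyth,} \emph{On the lines passing through two conjugates of a Salem number,} Math. Proc. Camb. Phil. Soc. {\bf 144} (2008), 29--37.

\bibitem{DP}
{\sc J.~Dufresnoy and Ch.~Pisot,} \emph{\'Etude de certaines fonctions m\'eromorphes born\'ees sur le cercle unit\'e. Application \`a un ensemble ferm\'e d'entiers alg\'ebriques,} Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 72} (1955), 69--92.

\bibitem{Gor}
{\sc D.~Gorenstein,} \emph{Finite simple groups. An introduction to their classification,} Plenum Press, New York, 1982.

\bibitem{KL}
{\sc P.~Kleidman and M.~Liebeck,} \emph{The subgroup structure of the finite classical groups,} Cambridge University Press, Cambridge, 1990.

\bibitem{kurb}
{\sc V.A.~Kurbatov,} \emph{Galois extensions of prime degree and their primitive elements,} Soviet Math. (Izv. VUZ) {\bf 21} (1977), 49--52.

\bibitem{LS}
{\sc V.~Landazuri and G.M.~Seitz,} \emph{On the minimal degrees of projective representations of the finite Chevalley groups,} J. Algebra {\bf 32} (1974), 418--443.

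\bibitem{Lin}
{\sc Yu.V.~Linnik,} \emph{On the least prime in an arithmetic progression. I, II,} Mat. Sbornik N.S. {\bf 15 (57)} (1944), 139--178, 347--368.

\bibitem{MS}
{\sc J.~McKee and C.J.~Smyth,} \emph{There are Salem numbers of every trace,} Bull. London Math. Soc. {\bf 37} (2005), 25--36.

\bibitem{mig}
{\sc M.~Mignotte,} \emph{Sur les conjugu\'es des nombres de Pisot,} C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 21.

\end{thebibliography}
\end{document}
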